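\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\B}{\overline{B}}
\newcommand{\Leb}{\mathcal{L}^N}
\newcommand{\Hs}{\mathcal{H}^{N-1}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\title[Sharp interfaces for nonlocal HJ equations]{SHARP INTERFACES FOR NONLOCAL
HAMILTON-JACOBI EQUATIONS WITH VELOCITIES OF ARBITRARY SIGN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fronts in $\R^N$ whose normal velocity is bounded, Lipschitz continuous
in space, and may change sign arbitrarily often. We prove that the Minkowski dimension
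of such a front never rises above $N-1$, with a quantitative bound which holds whether
or not fattening occurs. The proof rests on a monotonicity formula for distance functions.
As a consequence, the nonlocal equation of dislocation dynamics has global solutions
which are indicator functions, with no sign condition on the kernel or on the velocity.
For initial fronts of finite Minkowski content and data which are H\"older continuous
in time, these solutions obey the velocity law in the sense of measures.
The same holds for a FitzHugh-Nagumo system.
\end{abstract}

\maketitle

\section{Introduction}

A dislocation line in a crystal is driven by the applied stress and by its own elastic
field. In the model of \cite{rlf03}, the line bounds a subset of $\R^N$
($N=2$ in the application) whose indicator function $\chi$ solves
\begin{equation}\label{nl}
\chi_t=c[\chi]\,|D\chi|\quad\text{in }\R^N\times(0,T),\qquad c[\chi]=c_0*\chi+c_1 .
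\end{equation}
Here $c_0$ and $c_1$ are given functions of $(x,t)$ and the convolution acts on $x$.
In the level-set form of the problem, one looks for a continuous $u$ such that
\begin{equation}\label{nl-ls}
u_t=c[\car_{\{u\geq0\}}]\,|Du|\quad\text{in }\R^N\times(0,T).
\end{equation}

The kernel $c_0$ has no sign, so the motion does not preserve inclusions. To construct
solutions, one needs compactness of the moving sets in $L^1$. This calls for an a priori
bound on the size of the interface for the local equation
\begin{equation}\label{loc}
u_t=c(x,t)|Du|\quad\text{in }\R^N\times(0,T).
\end{equation}
The coarea formula gives such a bound for almost every level of $u$. It says nothing
about the zero level, which is the only one that matters in \eqref{nl-ls}.

Alvarez, Hoch, Le Bouar and Monneau \cite{ahlm06} solved \eqref{nl} for short times.
Alvarez, Cardaliaguet and Monneau \cite{acm05} reached all times when the velocity is
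nonnegative, by deducing perimeter bounds from an interior ball property. Barles and Ley
\cite{bl06} obtained the corresponding result for \eqref{nl-ls} from an $L^1$-estimate, based on
semiconvexity and on the lower gradient bound of \cite{ley01}. Barles, Cardaliaguet, Ley and
Monteillet \cite{bclm09} then treated positive Lipschitz velocities by means of interior cones.
These three works use that the Hamiltonian $c(x,t)|p|$ is convex, or concave, in $p$.
This is lost as soon as one part of the line advances while another recedes, or the load is reversed.

For velocities which change sign, there are short-time results \cite{ahlm06,blm12},
a $BV$ theory in dimension one \cite{bem15}, and the global weak solutions of Barles, Cardaliaguet,
Ley and Monneau \cite{bclm08}. In a weak solution, $\car_{\{u\geq0\}}$ is replaced by a measurable function
$\chi$ such that $\car_{\{u>0\}}\leq\chi\leq\car_{\{u\geq0\}}$, which is obtained as a weak limit.
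The set $\{u=0\}$ can develop an interior \cite{bss93}. There $\chi$ may take any value in $[0,1]$
and is subject to no equation, so it need not describe a line at all. To our knowledge, it was
not known for $N\geq2$ whether \eqref{nl} has global solutions, nor even whether the boundary of
$\{u(\cdot,t)\geq0\}$ in \eqref{loc} has measure zero.

In this paper we remove the sign condition from the a priori estimate and from the existence
theory. The central result is Theorem~\ref{main}. Let $\Gamma_t$ be an interface moving with a
continuous velocity $c$ which is bounded by $M$ and $L$-Lipschitz in $x$. Then, for every $\alpha\in(0,1)$,
\[
\sup_{0<r\leq1}\frac{\Leb(\Gamma_t+\B(0,r))}{r^\alpha}\ \leq\ Ce^{C(L+M)t}
\sup_{0<r\leq1}\frac{\Leb(\Gamma_0+\B(0,r))}{r^\alpha},
\]
where $C$ depends only on $N$ and $\alpha$. The inequality is false for $\alpha=1$.
If $c$ is also H\"older continuous in time and $\Gamma_0$ has finite Minkowski content, we show in
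Theorem~\ref{law} that
\[
\sup_t\int_{\Gamma_t}|c|^\eta\,d\Hs<\infty\quad\text{for all }\eta>0,\qquad
\chi_t=c\,\Hs|_{\Gamma_t}\,dt .
\]
From these estimates we obtain, in Theorem~\ref{exist}, global solutions of \eqref{nl} which are
indicator functions. They are discontinuous viscosity solutions, as in \cite{ahlm06,acm05}, and
in the autonomous case with an even kernel they satisfy the energy identity. Uniqueness cannot be
added to this statement, because of an example in \cite{bclm08}. We leave open whether a
\emph{smooth} initial front can produce infinite area inside the set $\{c=0\}$, where the front is at rest.

The proof looks backward from the time $t$. Near a given point, the front has gone through
many dilations and erosions. If the last of them span a range $r$, they leave balls of a
radius $a(r)$ inside the set and balls of a radius $b(r)$ outside, with $a(r)+b(r)=r$.
Let $p(r)$ and $q(r)$ be the distances from a point of $\Gamma_t$ to the centres of these two families
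of balls. We show that, after blow-up, the angle opposite to $r$ in the triangle with sides
$p(r),q(r),r$ is a monotone function of $r$. At the scales where this angle is almost constant, the balls
line up along two rays. These rays take the place of the interior balls and cones of the earlier works.

Several ideas come from elsewhere. That only the successive extrema of $\int c\,dt$ matter is the
reduction to a ``skeleton'' of Gassiat, Gess, Lions and Souganidis \cite{ggls20}, who treat equations
$du=H(Du,x)\,d\xi$; Lemmas~\ref{speed}(ii) and \ref{balance} adapt this idea to general $c(x,t)$.
Defining fronts by comparison with smooth moving sets follows Barles and Souganidis \cite{bs98}.
Comparison angles are a standard tool of Alexandrov geometry, and passing from a monotone quantity to
a dimension bound is a familiar scheme in geometric measure theory.

Section~\ref{sec:prel} defines fronts and derives the property of their distance functions
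on which everything rests. Section~\ref{sec:size} contains the monotonicity formula and the main
estimate, and Section~\ref{sec:law} the velocity law. Equation \eqref{nl} is solved in
Section~\ref{sec:appl}. Appendix~A links fronts with discontinuous viscosity solutions, and
Appendix~B deals with the FitzHugh-Nagumo system.

\section{Preliminaries on the local equation: tubes, fronts and a balance property}\label{sec:prel}

We set $Q=\R^N\times[0,T]$, with its relative topology. For $S\subset Q$ we write
$S_t=\{x:(x,t)\in S\}$. The closed ball of centre $x$ and radius $r\geq0$ is $\B(x,r)$.
Our basic assumption is the following.

\medskip\noindent{\bf (H1)} The function $c$ is continuous on $Q$, and there are $L,M>0$ such that
\[
|c(x,t)|\leq M,\qquad |c(x,t)-c(y,t)|\leq L|x-y|\qquad\text{for all }x,y,t .
\]

Under {\bf (H1)}, for each Lipschitz initial datum $u_0$, equation \eqref{loc} has a unique continuous
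viscosity solution. Its Lipschitz constant is bounded in terms of $L,M,T$ and $|Du_0|_\infty$
(see \cite{ley01} and \cite[Theorem 2.1(i)]{bl06}). We assume {\bf (H1)} until the end of
Section~\ref{sec:law}.

A \emph{positive tube} is a family of balls $\B(x,\rho(\tau))$, $\tau\in[s,t]$, where $0\leq s<t\leq T$,
the radius $\rho\geq0$ is of class $C^1$, and
\[
\dot\rho(\tau)<c(y,\tau)\quad\text{for all }\tau\in[s,t],\ y\in\B(x,\rho(\tau)).
\]
A \emph{negative tube} is defined in the same way with $-c$ in place of $c$. This strict inequality
survives small perturbations of $x$, $s$, $t$, $c$, and of $\rho$ in $C^1$.

\begin{Lemma}\label{tube}
Let $u\in C(Q)$ be a viscosity solution of \eqref{loc}. The minimum of $u(\cdot,\tau)$ over the balls
of a positive tube is nondecreasing in $\tau$. The maximum over the balls of a negative tube is
nonincreasing.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{tube}]
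Since $-u$ solves \eqref{loc} with velocity $-c$, we only consider a positive tube, and it is enough
to compare its first and last balls. Let $m$ be the minimum over the first ball and let $\delta>0$.
For small $\sigma>0$, the radius $\rho+\sigma$ still defines a tube, and $u(\cdot,s)\geq m-\delta$ on
its first ball. Take $\psi$ smooth, nondecreasing and zero on $(-\infty,\sigma/2]$. The $C^1$ function
\[
w(y,\tau)=m-\delta-\delta(\tau-s)-\psi(|y-x|-\rho(\tau))
\]
satisfies $w_\tau<c|Dw|$ in the enlarged tube. If $\psi(\sigma)$ is large, then $w\leq u$ on the first
ball and on the lateral boundary of this tube. If $u-w$ took a negative value in the tube, then
$u-w+\delta'/(t-\tau)$ would have an interior minimum for small $\delta'>0$, which is impossible
for a supersolution. So $u(\cdot,t)\geq m-\delta(1+T)$ on $\B(x,\rho(t))$, and we let $\delta\to0$.
\end{proof}

Limits of level sets need not be level sets of the limit. We therefore work in a larger class.

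\begin{Definition}
Let $K^+,K^-$ be closed sets with union $Q$. Put $\Gamma=K^+\cap K^-$ and $\Omega^\pm=Q\setminus K^\mp$.
The pair $(K^+,K^-)$ is a \emph{front with velocity $c$} and \emph{interface} $\Gamma$ if the following
holds. Whenever the first ball of a positive tube on $[s,t]$ is contained in $\Omega^+_s$, or is a single point
of $K^+_s$, its last ball is contained in $\Omega^+_t$. The same is required of negative tubes, with
$\Omega^-$ and $K^-$.
\end{Definition}

Recall that sets $S^n$ converge to a closed set $S$ in the sense of Kuratowski if each point of $S$ is a
limit of points of $S^n$, and each compact set disjoint from $S$ is disjoint from $S^n$ for large $n$.
Every sequence of subsets of $Q$ has a convergent subsequence.

\begin{Lemma}\label{limit}
Let $c_n\to c$ locally uniformly, where the $c_n$ satisfy {\bf (H1)} with the same constants. Let $u_n$
solve \eqref{loc} with velocity $c_n$ and initial datum $u_0$. Put $E^n=\{u_n\geq0\}$ and $A=\{u_0\geq0\}$.
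If $E^n\to K^+$ and $Q\setminus E^n\to K^-$, then $(K^+,K^-)$ is a front with velocity $c$, with
$K^+_0=\overline A$ and $\Gamma_0=\partial A$. The same holds for $E^n=\{u_n>0\}$ and $A=\{u_0>0\}$.
\end{Lemma}

With a constant sequence, we see that $\partial\{u\geq0\}$ and $\partial\{u>0\}$ are interfaces of fronts.

\begin{proof}[Proof of Lemma \ref{limit}]
Consider a positive tube; negative ones are treated alike. Extend $\rho$ to a $C^1$ function on $\R$.
Take $\sigma>0$ small, then $t'>t$ close to $t$ (or $t'=T$ if $t=T$).

If the first ball lies in $\Omega^+_s$, we use the balls $\B(x,\rho+\sigma)$ on $[s,t']$.
If it is a point $x\in K^+_s$, we choose $(x_n,s_n)\in E^n$ tending to $(x,s)$. Here $\dot\rho(s)\geq0$, so
$\tilde\rho(\tau)=\rho(\tau)+\sigma(\tau-s)$ is increasing near $s$ and positive on $(s,t']$. For large $n$
we may then use the balls $\B(x_n,\tilde\rho-\tilde\rho(s_n))$ on $[s_n,t']$.

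In both cases we have, for large $n$, a positive tube for $c_n$ which starts in $E^n$. By Lemma~\ref{tube}
it stays in $E^n$. It contains a fixed neighbourhood of $\B(x,\rho(t))\times\{t\}$, so this set does not
meet $K^-$.

Finally, tubes of radius $r-2M\tau$ show that the interior of $A$ lies in $\Omega_0^+$ and that the
interior of its complement lies in $\Omega_0^-$. Clearly $\partial A\subset\Gamma_0$.
\end{proof}

From now on $(K^+,K^-)$ is any front with velocity $c$. For given times $s<t$ we set
\[
\omega(z)=\max_{\tau,\tau'\in[s,t]}\int_\tau^{\tau'}c(z,\theta)\,d\theta .
\]
This function is bounded by $M(t-s)$, and its Lipschitz constant is at most $L(t-s)$.

\begin{Lemma}\label{speed}
{\rm (i)} If $|c|<\lambda$ on $\B(x,\lambda(t-s))\times[s,t]$ and $\dist(x,\Gamma_s)>\lambda(t-s)$, then
$\{x\}\times[s,t]$ is contained in $\Omega^+$ or in $\Omega^-$.

{\rm (ii)} If $L(t-s)\leq1/4$, then $\dist(z,\Gamma_s)\leq2\omega(z)$ for all $z\in\Gamma_t$.
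\end{Lemma}

\begin{proof}[Proof of Lemma \ref{speed}]
A ball disjoint from $\Gamma_s$ lies in $\Omega^+_s$ or in $\Omega_s^-$. For (i), use the tube of centre $x$
and radius $\lambda(t-\tau)$. For (ii), suppose that $\B(z,R)\subset\Omega_s^\pm$ with $R>2\omega(z)$. The radius
$R+\int_s^\tau(\pm c(z,\theta)-2LR)\,d\theta$ stays in $[0,2R)$, so it defines a tube of the corresponding
sign. Hence $z\notin\Gamma_t$.
\end{proof}

By (i), the function $\chi=\car_{\Omega^+}$ satisfies
\begin{equation}\label{L1}
|\chi(\cdot,t)-\chi(\cdot,s)|_{L^1}\leq\Leb\bigl(\Gamma_s+\B(0,M(t-s))\bigr).
\end{equation}

The next lemma turns the history of the front into a property of the single set $\Gamma_t$.
When $\Gamma_t\neq\emptyset$, let $\phi$ be the signed distance to $\Gamma_t$, positive in $\Omega_t^+$ and
negative in $\Omega_t^-$. It is $1$-Lipschitz.

\begin{Lemma}\label{balance}
Let $L(t-s)\leq1/4$ and $z\in\Gamma_t$. There are nondecreasing functions $a,b\geq0$ on $[0,\omega(z)]$, with
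$a(r)+b(r)=r$, such that for all $y\in\R^N$ and $0<r\leq\omega(z)$,
\begin{equation}\label{bal}
\begin{aligned}
\phi(y)\geq-b(r)\quad&\Longrightarrow\quad\max_{\B(y,r)}\phi\geq a(r)-2\sigma,\\
\phi(y)\leq a(r)\quad&\Longrightarrow\quad\min_{\B(y,r)}\phi\leq-b(r)+2\sigma,
\end{aligned}
\end{equation}
where $\sigma=4L(t-s)(r+|y-z|)$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{balance}]
Let $\xi(\tau)=\int_\tau^tc(z,\theta)\,d\theta$. Choose $s_r\in[s,t]$ such that the oscillation of $\xi$ on
$[s_r,t]$ equals $r$, and put
\[
a(r)=\max_{[s_r,t]}\xi,\qquad b(r)=-\min_{[s_r,t]}\xi .
\]
These functions are nondecreasing, and they are nonnegative because $\xi(t)=0$. By symmetry we only prove the
first implication.

Let $\ell=r+|y-z|$ and $\mu=4L\ell$, so that $\sigma=\mu(t-s)\leq\ell$. All the balls below lie in
$\B(z,3\ell)$, where $|c-c(z,\cdot)|<\mu$. Let $s_*$ be a maximum point of
$\zeta(\tau)=\xi(\tau)-\mu(t-\tau)$ on $[s_r,t]$. Then $\zeta(s_*)\geq a(r)-\sigma$.
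If $s_*=t$, this gives $a(r)\leq\sigma$, and we are done since $\B(y,r)$ contains a point where $\phi\geq0$.

Suppose that $s_*<t$. On $[s_*,t]$, the centre $y$ and the radius
$b(r)+\xi(\tau)+\mu(t-\tau)\in[0,r+\sigma]$ define a negative tube. Its last ball $\B(y,b(r))$ is not contained
in $\Omega^-_t$, because $\phi(y)\geq-b(r)$. So its first ball contains a point $x\in K^+_{s_*}$, and
$|x-y|\leq r+\sigma$. The centre $x$ and the radius $\zeta(s_*)-\zeta(\tau)\in[0,r]$ define a positive tube
which starts from this point. Hence $\phi(x)\geq\zeta(s_*)\geq a(r)-\sigma$. Since $x$ is within distance
$\sigma$ of $\B(y,r)$, the result follows.
\end{proof}

\section{Estimates on the size of the fronts}\label{sec:size}

For $S\subset\R^N$, let $\Nc(S,r)$ be the least number of sets of diameter at most $r$ whose union is $S$, and let
\[
[S]_d=\sup_{0<r\leq1}r^d\,\Nc(S,r).
\]
Up to constants depending on $N$, this equals $\sup_{0<r\leq1}r^{d-N}\Leb(S+\B(0,r))$. Also
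$\Hs(S)\leq C[S]_{N-1}$. We will use freely that a set of diameter $kr$ splits into $C(N,k)$ sets of
diameter at most $r$. We start with an elementary counting lemma.

\begin{Lemma}\label{count}
Let $0<r\leq R$ and $|w|\leq2$. Suppose that $S$ has diameter at most $R$ and that
$|z'-z-\ell w|\geq\ell/5$ for all $z,z'\in S$ and $\ell\in[r,R]$. Then $\Nc(S,r)\leq C(N)(R/r)^{N-1}$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{count}]
Taking $z=z'$ gives $|w|\geq1/5$. Split $S$ into parts of diameter at most $R/5$, and cut these by cylinders
parallel to $w$ whose cross-sections have diameter less than $r/5$. This gives $C(R/r)^{N-1}$ pieces.
Two points of a piece, suitably ordered, satisfy $z'-z=\ell w+v$ with $0\leq\ell\leq R$ and $|v|<r/5$.
The assumption forces $\ell<r$, so each piece has diameter at most $3r$.
\end{proof}

We first study the functions which satisfy \eqref{bal} without error. A $1$-Lipschitz function
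$\phi:\R^N\to\R$ is called \emph{balanced} if there are nondecreasing functions $a,b\geq0$ on $[0,\infty)$,
with $a(r)+b(r)=r$, such that \eqref{bal} holds with $\sigma=0$ for all $y\in\R^N$ and $r>0$.
Note that $a$ and $b$ are $1$-Lipschitz, and that $-\phi$ is balanced with $a$ and $b$ exchanged.

Given a zero $z$ of a balanced function $\phi$, we define
\[
p(r)=\dist(z,\{\phi\geq a(r)\}),\qquad q(r)=\dist(z,\{\phi\leq-b(r)\}).
\]
These functions are nondecreasing and left-continuous. The Lipschitz bound and \eqref{bal} at $y=z$ give
\begin{equation}\label{pq}
a(r)\leq p(r)\leq r,\qquad b(r)\leq q(r)\leq r .
\end{equation}

\begin{Proposition}[Monotonicity formula]\label{mono}
Assume that $a,b>0$ on $(0,\infty)$. Then
\[
\Theta(r)=\frac{p(r)^2+q(r)^2-r^2}{2\,p(r)\,q(r)}
\]
is nondecreasing, with values in $[-1,1/2]$. Moreover, if $g(r,X)=2rX/(r^2-q(r)^2+X^2)$, then for $0<r<R$,
\begin{equation}\label{defect}
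0\leq p(R)-p(r)-\int_r^Rg(\rho,p(\rho))\,\dot a(\rho)\,d\rho\leq2R\,\bigl(\Theta(R)-\Theta(r)\bigr).
\end{equation}
\end{Proposition}

For example, take $a=b=r/2$ and $z=0$. Then $\Theta\equiv-1$ for $\phi=x_1$, and $\Theta\equiv0$ for the cross
$\phi=\operatorname{sgn}(x_1x_2)\min(|x_1|,|x_2|)$.

\begin{proof}[Proof of Proposition \ref{mono}]
The bounds on $\Theta$ follow from $p+q\geq r$ and $p,q\leq r$. We take $z=0$.
Let $0<r<r'$, and let $e$ be a unit vector. We claim that, if $0<X\leq X'$, $\phi(Xe)=a(r)$ and
$\phi(X'e)=a(r')$, then
\begin{equation}\label{stewart}
X'-X\geq\frac{2rX}{r^2-q(r)^2+XX'}\,\bigl(a(r')-a(r)\bigr).
\end{equation}
Indeed, by \eqref{bal} there is a point $y$ with $|y-Xe|\leq r$ and $\phi(y)\leq-b(r)$. It satisfies $|y|\geq q(r)$
and $|y-X'e|\geq a(r')+b(r)=r+h$, where $h=a(r')-a(r)$. We insert these bounds in Stewart's identity
\[
X'|y-Xe|^2=X|y-X'e|^2+(X'-X)(|y|^2-XX').
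\]
This gives $X'r^2\geq X(r^2+2rh)+(X'-X)(q(r)^2-XX')$, which is \eqref{stewart}.

Now let $X'e$ be a point of $\{\phi\geq a(r')\}$ nearest to $0$, so that $X'=p(r')$ and $\phi(X'e)=a(r')$.
Choose $X\in(0,X']$ with $\phi(Xe)=a(r)$. Then $X\geq p(r)$, and the right-hand side of \eqref{stewart} is
nondecreasing in $X$. So \eqref{stewart} holds with $p(r)$ in place of $X$. Letting $r'\downarrow r$, and doing
the same for $-\phi$, we obtain for almost every $r$
\begin{equation}\label{odi}
\dot p\geq\frac{2rp}{r^2-q^2+p^2}\,\dot a=g(r,p)\,\dot a,\qquad
\dot q\geq\frac{2rq}{r^2-p^2+q^2}\,\dot b .
\end{equation}
As $p$ is nondecreasing, the first inequality in \eqref{defect} follows.

Write $\Theta=\Phi(p,q,r)$. For $0<p,q\leq r\leq R$ we have
\[
\Phi_p=\frac{r^2-q^2+p^2}{2p^2q}\geq\frac1{2R},\qquad
\Phi_q=\frac{r^2-p^2+q^2}{2pq^2}>0,\qquad \Phi_r=-\frac r{pq}.
\]
Since $\Phi_p\,g(r,p)=r/(pq)$ and $\dot a+\dot b=1$, the inequalities \eqref{odi} give, almost everywhere on $(0,R)$,
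\[
\dot\Theta=\Phi_p\,\bigl(\dot p-g(r,p)\dot a\bigr)+\Bigl(\Phi_q\,\dot q-\frac r{pq}\,\dot b\Bigr)
\geq\frac1{2R}\bigl(\dot p-g(r,p)\dot a\bigr).
\]
Thus $\dot W\geq0$ almost everywhere, where
\[
W(r)=\Theta(r)-\frac1{2R}\Bigl(p(r)+\int_r^Rg(\rho,p(\rho))\,\dot a(\rho)\,d\rho\Bigr).
\]
It remains to account for the singular parts of $p$ and $q$. For $0<r_0\leq r<r'\leq R$, the bounds on the
derivatives of $\Phi$ and \eqref{pq} yield
\[
\Theta(r')-\Theta(r)\geq\frac{p(r')-p(r)}{2R}-C_0(r'-r),\qquad C_0=\frac R{a(r_0)b(r_0)} .
\]
Hence $W(r)+C_0r$ is nondecreasing on $[r_0,R]$, and its increments dominate the integral of its derivative.
So $W$ is nondecreasing. This proves \eqref{defect}, which contains the monotonicity of $\Theta$.
\end{proof}

When $\Theta$ is almost constant, the direction of a nearest point at one scale remains a good direction
at many smaller scales.

\begin{Lemma}\label{rays}
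Let $z$ be a zero of a balanced function $\phi$, and let $0<\delta<1/4$. For every small enough $R>0$,
there are unit vectors $e,f$ such that
\begin{equation}\label{ray}
\begin{aligned}
\phi(z+\ell e)&\geq a(\ell/2)&&\text{for }\ 2\delta R\leq\ell\leq a(R),\\
\phi(z+\ell f)&\leq-b(\ell/2)&&\text{for }\ 2\delta R\leq\ell\leq b(R).
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{rays}]
Take $z=0$. If $b(R)=0$, the second condition is void. In that case \eqref{bal} gives a unit vector $e$ with
$\phi(Re)=R$, hence $\phi(\ell e)=\ell$ on $[0,R]$. The case $a(R)=0$ is similar. We may therefore assume that
$a,b>0$ on $(0,\infty)$, and by symmetry we only construct $e$. By Proposition~\ref{mono},
$\Delta=\Theta(R)-\Theta(\delta R)$ tends to $0$ with $R$. Let $R$ be so small that $2\Delta\exp(2/\delta^2)\leq\delta$.

Choose $e$ with $\phi(p(R)e)=a(R)$. For $0<r\leq R$, let $P(r)$ be the largest $X\in[0,p(R)]$ such that
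$\phi(Xe)\leq a(r)$. Then $P$ is nondecreasing, $\phi(P(r)e)=a(r)$, $P\geq p$ and $P(R)=p(R)$. Also
\begin{equation}\label{segment}
\phi(\ell e)\geq a(r)\quad\text{for }P(r)\leq\ell\leq p(R).
\end{equation}
By \eqref{stewart}, $\dot P\geq g(r,P)\dot a$ almost everywhere. We integrate this and compare with \eqref{defect}:
\[
P(r)-p(r)\leq2R\Delta+\int_r^R\bigl|g(\rho,P(\rho))-g(\rho,p(\rho))\bigr|\,d\rho .
\]
Let $r_1$ be the largest $r\in[\delta R,R]$ with $p(r)\leq\delta R$; it exists by \eqref{pq} and left-continuity.
On $(r_1,R]$ we have $P\geq p>\delta R$, and $|\partial_Xg|\leq2R/X^2\leq2/(\delta^2R)$ for $X\geq\delta R$.
Gronwall's lemma gives
\[
P-p\leq2R\Delta\exp(2/\delta^2)\leq\delta R\quad\text{on }[r_1,R].
\]
So $P(r)\leq2r$ on $[r_1,R]$. On $[\delta R,r_1]$ we also have $P(r)\leq P(r_1)\leq2\delta R\leq2r$.
Since $a(R)\leq p(R)$, we conclude by taking $r=\ell/2$ in \eqref{segment}.
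\end{proof}

\begin{Proposition}\label{dim}
The zero set $Z$ of a balanced function satisfies $\mathcal H^d(Z)=0$ for all $d>N-1$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{dim}]
Fix $\delta\in(0,1/4)$. Let $Z^k$ be the set of $z\in Z$ for which the conclusion of Lemma~\ref{rays} holds for all
$R\leq1/k$. Then $Z=\bigcup_kZ^k$. We claim that every $S\subset Z^k$ of diameter at most $R\leq1/k$ satisfies
\begin{equation}\label{onestep}
\Nc(S,\delta R)\leq C\delta^{1-N},
\end{equation}
where $C$ depends on $N$ only. Iterating \eqref{onestep} shows that $\mathcal H^d(Z^k)=0$ as soon as
$C\delta^{d-N+1}<1$, which is true for small $\delta$.

To prove \eqref{onestep}, we may assume that $a(R)\geq R/2\geq b(R)$. After splitting $S$ into $C(N)$ parts, we may
also assume that the vectors in \eqref{ray} stay within $1/40$ of two fixed unit vectors $e,f$ as $z$ runs over $S$.
Put $\beta=\max(b(R),\delta R)$, and let $z,z'\in S$. For $4\beta\leq\ell\leq R/2$ we have
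\[
|z'-z-\ell e|\geq\phi(z+\ell e)\geq\frac\ell2-b(R)-\frac\ell{40}\geq\frac\ell5 .
\]
By Lemma~\ref{count}, $S$ is a union of $C(R/\beta)^{N-1}$ sets of diameter at most $\beta$.
For $2\delta R\leq\ell\leq\beta$ both lines of \eqref{ray} apply, and $a(\ell/2)+b(\ell/2)=\ell/2$ gives
\[
|z'-z-\ell(e-f)|\geq\phi(z+\ell e)-\phi(z'+\ell f)\geq\frac\ell2-\frac\ell{20}\geq\frac\ell5 .
\]
So each of these sets is a union of $C(\beta/(\delta R))^{N-1}$ sets of diameter at most $\delta R$. If one of the two
ranges of $\ell$ is empty, the corresponding bound is trivial. Multiplying the two bounds gives \eqref{onestep}.
\end{proof}

We now return to fronts, by a compactness argument.

\begin{Proposition}\label{local}
For $d>N-1$, there are $\varepsilon\in(0,1/4]$ and $C$, depending only on $N$ and $d$, with the following property.
If $L(t-s)\leq\varepsilon$, $z\in\Gamma_t$ and $0<r\leq R\leq\varepsilon\,\omega(z)$, then
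\[
\Nc(\Gamma_t\cap\B(z,R),r)\leq C(R/r)^d .
\]
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{local}]
We claim that, for small $\varepsilon$, the set $\Gamma_t\cap\B(z,R)$ is covered by finitely many balls
$\B(z_i,R_i)$, centred at points of this set, such that
\begin{equation}\label{cover}
\varepsilon R\leq R_i\leq R/2,\qquad\sum_iR_i^d\leq R^d .
\end{equation}
If not, take a counterexample for each $\varepsilon=1/n$, $n\geq4$. Rescale the functions of Lemma~\ref{balance} by
setting $\phi_n(y)=\phi(z+Ry)/R$, $a_n(r)=a(Rr)/R$ and $b_n(r)=b(Rr)/R$. They satisfy \eqref{bal} for $r\leq n$, with
$\sigma\leq4(r+|y|)/n$. They are $1$-Lipschitz and vanish at $0$, so along a subsequence they converge locally
uniformly to some $\phi_\infty,a_\infty,b_\infty$.

The function $\phi_\infty$ is balanced. Indeed, suppose that $\phi_\infty(y)\geq-b_\infty(r)$. Since $\phi_n$ is a
signed distance, we can move $y$ by $o(1)$ towards a nearest zero of $\phi_n$ and obtain $y_n$ with
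$\phi_n(y_n)\geq-b_n(r)$. We then pass to the limit in \eqref{bal}. The other implication is similar.

By Proposition~\ref{dim}, the compact set $\{\phi_\infty=0\}\cap\B(0,1)$ is covered by finitely many open balls
whose radii satisfy $\sum(2r_i)^d\leq2^{-d}$. For large $n$ they also cover $\{\phi_n=0\}\cap\B(0,1)$. We discard those
which miss this set, centre the others at points of it, and double their radii. This gives \eqref{cover}
for large $n$, a contradiction.

The new balls satisfy $R_i\leq\varepsilon\omega(z_i)$, because $\omega(z_i)\geq\omega(z)-\varepsilon R\geq\omega(z)/2$.
We can thus apply the claim repeatedly to every ball of radius larger than $r$. We end with balls whose radii lie in
$[\varepsilon r,r]$ and satisfy $\sum R_i^d\leq R^d$. There are at most $(R/(\varepsilon r))^d$ of them.
\end{proof}

\begin{Theorem}\label{main}
Assume {\bf (H1)}. For every $d>N-1$, there is $C=C(N,d)$ such that the interface of any front with velocity $c$
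satisfies
\[
[\Gamma_t]_d\leq Ce^{C(L+M)t}\,[\Gamma_0]_d\qquad\text{for all }t\in[0,T].
\]
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d'=(d+N-1)/2$, and let $\varepsilon$ be given by Proposition~\ref{local} for $d'$. It is enough to prove that
$[\Gamma_t]_d\leq C[\Gamma_s]_d$ when $(L+M)(t-s)\leq\varepsilon$. In this case $\omega\leq1$. Fix $r\in(0,1]$.

By Lemma~\ref{speed}(ii), the set $\Gamma_t\cap\{\omega\leq r\}$ lies within distance $2r$ of $\Gamma_s$. It is thus a
union of $C[\Gamma_s]_d\,r^{-d}$ sets of diameter at most $r$.

Next let $R=2^kr\leq1$, with $k\geq0$. For the same reason, $\Gamma_t\cap\{R<\omega\leq2R\}$ is a union of
$C[\Gamma_s]_d\,R^{-d}$ sets of diameter at most $\varepsilon R$. By Proposition~\ref{local}, each of them splits into
$C(R/r)^{d'}$ sets of diameter at most $r$. Altogether,
\[
\Nc(\Gamma_t,r)\leq C[\Gamma_s]_d\,r^{-d}\Bigl(1+\sum_{k\geq0}2^{-k(d-d')}\Bigr).\qedhere
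\]
\end{proof}

\begin{Corollary}\label{levels}
Let $u$ solve \eqref{loc}, with $[\{u_0=0\}]_d<\infty$ for some $d\in(N-1,N)$. Then
$[\partial\{u(\cdot,t)=0\}]_d$ is bounded on $[0,T]$. In particular, $\{u(\cdot,t)=0\}$ has measure zero whenever its
interior is empty. Moreover, both $\chi=\car_{\{u\geq0\}}$ and $\chi=\car_{\{u>0\}}$ satisfy
$|\chi(\cdot,t)-\chi(\cdot,s)|_{L^1}\leq C|t-s|^{N-d}$.
\end{Corollary}

\begin{proof}[Proof of Corollary \ref{levels}]
Apply Theorem~\ref{main} and \eqref{L1} to the interfaces $\partial\{u\geq0\}$ and $\partial\{u>0\}$. Their slices at
time $t$ cover the boundary of $\{u(\cdot,t)=0\}$.
\end{proof}

\begin{Remark}\label{sharp}
Theorem~\ref{main} fails for $d=N-1$. In the plane, let $A=\{u_0\geq0\}$ consist of the segment $[0,1]\times\{0\}$ and
of the points $(j2^{-k},2^{-k})$, where $k\geq0$ and $0\leq j\leq2^k$. Then $[A]_1<\infty$. Let $c=x_2$ for
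$|x_2|\leq2$. In the upper half-plane, this is the motion with unit speed for the hyperbolic metric. For small $t>0$,
the points of height $2^{-k}$ have grown into disjoint discs of radius $2^{-k}\sinh t$. Hence
$\mathcal H^1(\Gamma_t)=\infty$.
\end{Remark}

\section{Perimeter of the moving part of a front and the velocity law}\label{sec:law}

The next result shows that infinite area can only accumulate where the velocity vanishes, and only very slowly.
It requires two more assumptions.

\medskip\noindent{\bf (H2)} There are $H>0$ and $\gamma\in(0,1]$ such that $|c(x,t)-c(x,s)|\leq H|t-s|^\gamma$
for all $x,s,t$.

\medskip\noindent{\bf (H3)} $[\Gamma_0]_{N-1}<\infty$.

\medskip
Assumption {\bf (H3)} holds for the boundary of a bounded Lipschitz domain. By Lemma~\ref{count}, it also holds for the
boundary of a compact set with the interior ball property, which is the setting of \cite{acm05,bl06}.

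We need a pointwise version of the interior cone property of \cite{bclm09}.

\begin{Lemma}\label{cone}
There is a universal constant $\bar\varepsilon\in(0,1/16]$ with the following property. Let $z\in\Gamma_t$, $0<h\leq t$ and
$Lh\leq\bar\varepsilon$. If $|c(z,\cdot)|\geq\lambda>0$ on $[t-h,t]$, then there is a unit vector $e$ such that
$\dist(z+\ell e,\Gamma_t)\geq\ell/2$ for $0\leq\ell\leq\lambda h$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{cone}]
By symmetry, let $c(z,\cdot)\geq\lambda$. For $k\geq0$ put
\[
r_k=2^{-k}\lambda h,\qquad\mu_k=4Lr_k,\qquad\varepsilon_k=4Lh\,2^{-k}\leq1/4 .
\]
Define $s_k\in[t-2^{-k}h,t)$ by $\int_{s_k}^tc(z,\theta)\,d\theta=r_k$. Then $\mu_k\leq\lambda$ and
$\mu_k(t-s_k)\leq\varepsilon_kr_k$. On $\B(z,3r_k)$ we have $|c-c(z,\cdot)|<\mu_k$.

Fix $n$. The negative tube on $[s_n,t]$ with centre $z$ and radius $\int_\tau^t(c(z,\theta)+\mu_n)\,d\theta$ ends at a
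point of $K^+$. So its first ball contains a point $x_n\in K^+_{s_n}$. Given $x_{k+1}$, we argue in the same way on
$[s_k,s_{k+1}]$, with centre $x_{k+1}$ and radius $\int_\tau^{s_{k+1}}(c(z,\theta)+\mu_k)\,d\theta$. By downward induction,
these tubes stay in $\B(z,3r_k)$ and provide points $x_k\in K^+_{s_k}$ with
\[
|x_k-z|\leq(1+2\varepsilon_k)r_k\quad(k\leq n),\qquad|x_k-x_{k+1}|\leq(\tfrac12+\varepsilon_k)r_k\quad(k<n).
\]
The positive tube on $[s_k,t]$ with centre $x_k$ and radius $\int_{s_k}^\tau(c(z,\theta)-\mu_k)\,d\theta$ gives
\[
|x_k-z|\geq\phi(x_k)\geq(1-\varepsilon_k)r_k .
\]
Write $x_k-z=\ell_ke_k$ with $\ell_k>0$ and $|e_k|=1$. The three estimates imply
\[
\ell_k\ell_{k+1}|e_k-e_{k+1}|^2=|x_k-x_{k+1}|^2-(\ell_k-\ell_{k+1})^2\leq C\varepsilon_kr_k^2 .
\]
Summing a geometric series, we get $|e_k-e_0|\leq C\sqrt{Lh}$. If $\bar\varepsilon$ is small, it follows that
$\phi(z+r_ke_0)\geq3r_k/4$. Hence $\phi(z+\ell e_0)\geq\ell/2$ for $r_k/2\leq\ell\leq r_k$ and $k\leq n$.
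We take for $e$ a limit point of $e_0$ as $n\to\infty$.
\end{proof}

\begin{Theorem}\label{law}
Consider a front satisfying {\bf (H1)}, {\bf (H2)} and {\bf (H3)}, and let $\chi=\car_{\Omega^+}$.
\begin{enumerate}
\item[(i)] For every $\eta>0$ and $t\in[0,T]$, we have $\int_{\Gamma_t}|c(x,t)|^\eta\,d\Hs(x)\leq C_\eta$.
\item[(ii)] For $0\leq s<t\leq T$, we have $|\chi(\cdot,t)-\chi(\cdot,s)|_{L^1}\leq C(t-s)$. Moreover, for all
$\psi\in C(\R^N)$,
\begin{equation}\label{velocity}
\int_{\R^N}\psi\,\bigl(\chi(\cdot,t)-\chi(\cdot,s)\bigr)\,dx
=\int_s^t\!\!\int_{\Gamma_\tau}\psi(x)\,c(x,\tau)\,d\Hs(x)\,d\tau .
\end{equation}
\end{enumerate}
The constants depend only on $N,T,L,M,H,\gamma$, $[\Gamma_0]_{N-1}$ and, in {\rm (i)}, on $\eta$.
\end{Theorem}

By Remark~\ref{sharp}, one cannot take $\eta=0$ in (i).

\begin{proof}[Proof of Theorem \ref{law}]
\emph{Step 1: the area bound.} For $\lambda>0$, let
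$S^\lambda=\{z\in\Gamma_t:\lambda<|c(z,t)|\leq2\lambda\}$. This set is empty if $\lambda\geq M$. We show that, for
every $\eta>0$,
\begin{equation}\label{dyadic}
\Nc(S^\lambda,r)\leq C\lambda^{-\eta}r^{1-N}\quad\text{for }0<r\leq1 .
\end{equation}
Then (i) follows by using \eqref{dyadic} with $\eta/2$ and summing over $\lambda=2^{-k}M$.

We may assume that $t>0$ and $\lambda<M$. Let $h=\min(t,\kappa\lambda^{1/\gamma})$, where $\kappa>0$ is independent of
$\lambda$ and so small that $Hh^\gamma\leq\lambda/2$, $Lh\leq\bar\varepsilon$ and $Mh\leq1$. Put $R=\lambda h/2$.
For $z\in S^\lambda$ we have $\lambda/2\leq|c(z,\cdot)|\leq3\lambda$ on $[t-h,t]$.

Suppose first that $r\geq R$. If $h=t$, then $S^\lambda$ lies within distance $12R$ of $\Gamma_0$ by
Lemma~\ref{speed}(ii), and \eqref{dyadic} follows from {\bf (H3)}. Otherwise $R=\kappa\lambda^{1+1/\gamma}/2$, and
\eqref{dyadic} follows from Theorem~\ref{main} with $d=N-1+\eta\gamma/(1+\gamma)$.

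For $r<R$, split $S^\lambda$ into $C(N)$ parts on which the vector of Lemma~\ref{cone} stays within $1/4$ of a fixed
unit vector. Lemma~\ref{count} gives $\Nc(S^\lambda,r)\leq C(R/r)^{N-1}\Nc(S^\lambda,R)$, and \eqref{dyadic} is proved.

\smallskip
\emph{Step 2: the region where $c$ is small.} Let $h>0$ be small, with $Lh\leq1/4$, and suppose that
$\chi(x,t+h)\neq\chi(x,t)$. Let $z$ be a point of $\Gamma_t$ nearest to $x$, and let $\ell=|x-z|$. On
$\B(x,\ell)\times[t,t+h]$ we have $|c|\leq|c(z,t)|+2L\ell+Hh^\gamma$. By Lemma~\ref{speed}(i), this bound is at least
$\ell/h$. Therefore
\[
\ell\leq2h\,\bigl(|c(z,t)|+Hh^\gamma\bigr).
\]
The points $x$ for which $|c(z,t)|\leq h^\gamma$ lie within distance $Ch^{1+\gamma}$ of $\Gamma_t$. By Theorem~\ref{main}
with $d$ close to $N-1$, they fill a volume at most $Ch^{1+\gamma/2}$. The points for which $z\in S^\mu$, with
$2\mu\geq h^\gamma$, lie within distance $C\mu h$ of $S^\mu$. By \eqref{dyadic} with $\eta=1/2$, they fill a volume at
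most $C\mu^{1/2}h$.

Fix $\lambda>0$. For small $h$, the inequality $|c(x,t)|<\lambda$ implies $|c(z,t)|\leq2\lambda$. Summing over
$\mu=2^{-k}\lambda$, $k\geq0$, we get
\[
\int_{\{|c(\cdot,t)|<\lambda\}}|\chi(x,t+h)-\chi(x,t)|\,dx\leq Ch\,(h^{\gamma/2}+\lambda^{1/2}).
\]
The choice $\lambda=2M$ gives the Lipschitz bound in (ii), so the derivative $\chi_t$ is a finite measure on
$\R^N\times(0,T)$. Letting $h\to0$, we see that its total variation on the open set $\{|c|<\lambda\}$ is at most
$C\lambda^{1/2}$. Hence $\chi_t$ does not charge $\{c=0\}$.

\smallskip
\emph{Step 3: the region where $c\neq0$.} Let $(z,t)\in\Gamma$, with $0<t<T$ and $c(z,t)>\lambda>0$. We work in the cylinder
$\{|x-z|<\lambda h,\ |\tau-t|<h\}$, with $h$ small. Tubes of radius $\lambda(\tau-s)$ show that, in this cylinder,
\[
(x,s)\in K^+,\quad\tau>s,\quad|y-x|\leq\lambda(\tau-s)\quad\Longrightarrow\quad(y,\tau)\in\Omega^+ .
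\]
Since $(z,t)\in K^+\setminus\Omega^+$, the first time $\vartheta(x)$ at which $x$ belongs to $K^+$ satisfies
$|\vartheta(x)-t|\leq|x-z|/\lambda$. The function $\vartheta$ is $\lambda^{-1}$-Lipschitz. In the cylinder,
$K^+=\{\tau\geq\vartheta(x)\}$, the open set $\Omega^+$ is $\{\tau>\vartheta(x)\}$, and $\Gamma$ is the graph of $\vartheta$.

Let $x$ be a point where $\vartheta$ is differentiable, and let $c_*=c(x,\vartheta(x))$. The same argument at
$(x,\vartheta(x))$, with $\lambda\uparrow c_*$, gives $c_*|D\vartheta(x)|\leq1$. For $\lambda'>c_*$ and small $h'>0$,
Lemma~\ref{speed}(i) provides $y$ with $|y-x|\leq\lambda'h'$ and $\vartheta(y)=\vartheta(x)-h'$. So
$c_*|D\vartheta(x)|=1$. For a test function $\varphi$ supported in the cylinder, the coarea formula \cite{eg92} now gives
\[
-\iint\chi\,\varphi_\tau\,dx\,d\tau=\int\varphi(x,\vartheta(x))\,dx=\int\!\!\int_{\Gamma_\tau}\varphi\,c\,d\Hs\,d\tau .
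\]
The case $c(z,t)<0$ is symmetric, because $\chi=1-\car_{\Omega^-}$ almost everywhere. Outside $\Gamma$, the function $\chi$
is locally constant. Thus the finite measures $\chi_t$ and $c\,\Hs|_{\Gamma_t}\,dt$ agree on $\{c\neq0\}$, and neither
charges $\{c=0\}$. They are equal and have bounded support. This proves \eqref{velocity}.
\end{proof}

\section{Application to dislocation dynamics}\label{sec:appl}

We make the following assumption on the data of \eqref{nl}.

\medskip\noindent{\bf (H4)} The functions $c_0$ and $c_1$ satisfy {\bf (H1)}, with constants $L_1$ and $M_1$, and
$M_0=\sup_t|c_0(\cdot,t)|_{L^1}$ is finite.

\medskip
Compared with \cite[Theorem 4.2]{bl06}, we have dropped the condition $c_1\geq|c_0|_{L^1}$ and the semiconvexity of the data.
A bounded function $\chi$ is a \emph{discontinuous viscosity solution} of \eqref{loc} if its upper semicontinuous envelope
$\chi^*$ is a subsolution and its lower semicontinuous envelope $\chi_*$ is a supersolution.

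\begin{Theorem}\label{exist}
Assume {\bf (H4)}, with $T>0$ arbitrary. Let $u_0$ be Lipschitz continuous. Suppose that $A=\{u_0\geq0\}$ is compact and that
$[\partial A]_d<\infty$ for some $d\in(N-1,N)$. Then there is a bounded set $E\subset Q$ such that $\chi=\car_E$ has the
following properties.
\begin{enumerate}
\item[(i)] $\chi$ belongs to $C([0,T],L^1(\R^N))$ and is a discontinuous viscosity solution of \eqref{nl}, with
$\chi^*(\cdot,0)=\car_A$ and $\chi_*(\cdot,0)=\car_{\operatorname{int}A}$.
\item[(ii)] $\Gamma=\partial E$ is the interface of a front with velocity $c[\chi]$, and $\sup_t[\Gamma_t]_d<\infty$.
\item[(iii)] The solution of $u_t=c[\chi]|Du|$ with initial datum $u_0$ satisfies $\{u>0\}\subset E\subset\{u\geq0\}$.
\item[(iv)] If $[\partial A]_{N-1}<\infty$ and $c_0,c_1$ satisfy {\bf (H2)}, then the conclusions of Theorem~\ref{law} hold
with $c=c[\chi]$.
\end{enumerate}
\end{Theorem}

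\begin{proof}[Proof of Theorem \ref{exist}]
Let $A\subset\B(0,R_0)$. Put $M=M_0+M_1$, $D=\B(0,R_0+MT)$ and $L=L_1(1+\Leb(D))$. If $0\leq\chi\leq\car_D$ and $\chi$ is
continuous in time with values in $L^1$, then $c[\chi]$ satisfies {\bf (H1)} with these constants.

We introduce a delay in the nonlocal term. Set $\chi_n(\cdot,t)=\car_A$ for $t\leq0$, and for $t\geq0$ define
\[
c_n(\cdot,t)=c_0(\cdot,t)*\chi_n(\cdot,t-\tfrac1n)+c_1(\cdot,t),\qquad\chi_n=\car_{\{u_n\geq0\}},
\]
where $u_n$ solves \eqref{loc} with velocity $c_n$ and initial datum $u_0$. This is done by induction on the intervals
$[0,k/n]\cap[0,T]$. Suppose that $c_n$ satisfies {\bf (H1)} on one of them. Then $\chi_n\leq\car_D$ there, by
Lemma~\ref{speed}(i). Theorem~\ref{main} and \eqref{L1} give
\begin{equation}\label{holder}
|\chi_n(\cdot,t)-\chi_n(\cdot,s)|_{L^1}\leq C|t-s|^{N-d},
\end{equation}
with $C$ independent of $k$ and $n$. So $c_n$ is defined and satisfies {\bf (H1)} on the next interval.

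By \eqref{holder}, the $c_n$ are equicontinuous on compact sets. The $u_n$ are equi-Lipschitz. Along a subsequence,
$c_n\to c$ and $u_n\to u$ locally uniformly, and $u$ solves \eqref{loc}. We may also assume that $\{u_n\geq0\}\to K^+$ and
$\{u_n<0\}\to K^-$. By Lemma~\ref{limit}, $(K^+,K^-)$ is a front with velocity $c$, with $K_0^+=A$ and $\Gamma_0=\partial A$.
Moreover $\{u>0\}\subset\Omega^+$, $\{u<0\}\subset\Omega^-$ and $K^+\subset D\times[0,T]$.

By Theorem~\ref{main}, $[\Gamma_t]_d$ is bounded, so $\Leb(\Gamma_t)=0$ for every $t$. Outside $\Gamma$, the functions $\chi_n$
converge pointwise to $\car_{\Omega^+}$. Hence $\chi_n(\cdot,t)\to\car_{\Omega^+_t}$ in $L^1$ for every $t$. By \eqref{holder}, the
limit is continuous in time and $c=c[\car_{\Omega^+}]$.

Let $E$ be the set given by Lemma~\ref{disc} below. Its interior is $\Omega^+$ and its closure is $K^+$, so
$c[\car_E]=c$. This proves (i), (ii) and (iii). In case (iv), $c$ satisfies {\bf (H2)} with the exponent
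$\min(\gamma,N-d)$, by \eqref{holder}. So Theorem~\ref{law} applies.
\end{proof}

For expanding dislocations, the decay of the energy was proved in \cite{acm05}. We obtain the energy identity without any
condition on the sign.

\begin{Corollary}\label{energy}
In case {\rm (iv)} of Theorem~\ref{exist}, suppose that $c_0$ and $c_1$ do not depend on time and that $c_0$ is even. Then
$\mathcal E(t)=-\int_{\R^N}(\frac12c_0*\chi+c_1)\chi(x,t)\,dx$ satisfies
\[
\mathcal E(t)+\int_0^t\!\!\int_{\Gamma_\tau}c[\chi]^2\,d\Hs\,d\tau=\mathcal E(0)\qquad\text{for all }t\in[0,T].
\]
\end{Corollary}

\begin{proof}[Proof of Corollary \ref{energy}]
Write $c=c[\chi]$. By Theorem~\ref{law}(ii), $\chi$ is Lipschitz in time with values in $L^1$, so $c$ is Lipschitz in time.
Since $c_0$ is even and bounded, \eqref{velocity} and Theorem~\ref{law}(i) with $\eta=1$ give
\begin{align*}
\mathcal E(s+h)-\mathcal E(s)&=-\int c(\cdot,s)\bigl(\chi(\cdot,s+h)-\chi(\cdot,s)\bigr)\,dx+O(h^2)\\
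&=-\int_s^{s+h}\!\!\int_{\Gamma_\tau}c^2\,d\Hs\,d\tau+O(h^2),
\end{align*}
uniformly in $s$. We sum over a partition of $[0,t]$ and let its mesh tend to $0$.
\end{proof}

\begin{Remark}
By (iii), $u$ is a weak solution as in \cite{bclm08}, now with a continuous velocity and with $\chi\in\{0,1\}$. If
$[\{u_0=0\}]_d<\infty$ and the sets $\{u(\cdot,t)=0\}$ have empty interior, Corollary~\ref{levels} shows that $u$ solves
\eqref{nl-ls} itself.
\end{Remark}

\begin{Remark}
Solutions need not be unique. In \cite[Example 3.1]{bclm08}, an interval shrinks to a point exactly when the velocity changes sign.
It may then disappear or expand again, and both continuations have the properties listed in Theorem~\ref{exist}. The weak
solutions of that example for which $0<\chi<1$ on an interval are excluded here.
\end{Remark}

\appendix

\section{Fronts and discontinuous viscosity solutions}

\begin{Lemma}\label{disc}
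Assume {\bf (H1)}, and let $(K^+,K^-)$ be a front whose interface has empty interior in $Q$. There is a set $E$ with interior
$\Omega^+$ and closure $K^+$. Its indicator function is a discontinuous viscosity solution of \eqref{loc}.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{disc}]
Let $E=\Omega^+\cup(\Gamma\setminus\overline{\Omega^+})$. Each point of $\Gamma$ belongs to $\overline{\Omega^+}$ or to
$\overline{\Omega^-}$. In either case it lies in the closures of both $E$ and $Q\setminus E$. Hence $\partial E=\Gamma$,
$(\car_E)_*=\car_{\Omega^+}$ and $(\car_E)^*=1-\car_{\Omega^-}$. By symmetry, it is enough to show that $\car_{\Omega^+}$ is a
supersolution.

Let $\varphi$ be smooth, and let $\car_{\Omega^+}-\varphi$ have a local minimum at $(z,t)$, with $0<t<T$. If $(z,t)\in\Omega^+$, the
first derivatives of $\varphi$ vanish there. Otherwise we normalise $\varphi(z,t)=0$, so that $\{\varphi>0\}\subset\Omega^+$ near
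$(z,t)$. Suppose that $\varphi_t<c|D\varphi|$ at $(z,t)$. We reach a contradiction by finding a positive tube on $[t-h,t]$ which
starts in $\{\varphi>0\}$ and whose last ball contains $z$.

If $D\varphi(z,t)=0$, then $\varphi_t(z,t)<0$, and the balls $\B(z,2M(t-\tau))$ will do for small $h$. Otherwise choose $V$ with
$\varphi_t/|D\varphi|<V<c$ at $(z,t)$. Let $x=z+rD\varphi/|D\varphi|$, with $r>0$ so small that $c(\cdot,t)>V$ on $\B(x,r)$ and that
$z$ is the only minimum point of $\varphi(\cdot,t)$ on this ball. The minimum of $\varphi(\cdot,\tau)$ over $\B(x,r-V(t-\tau))$ vanishes
at $\tau=t$, where its derivative is $\varphi_t-V|D\varphi|<0$. So it is positive at $\tau=t-h$ for small $h$, and these balls form the
required tube.
\end{proof}

\section{A FitzHugh-Nagumo system}

The convolution structure plays no role in Theorems~\ref{main} and \ref{law}. As a second application, consider
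\begin{equation}\label{fhn}
\chi_t=\alpha(v)|D\chi|,\qquad v_t-\Delta v=g^+(v)\chi+g^-(v)(1-\chi),\qquad v(\cdot,0)=v_0 .
\end{equation}
Weak solutions, in which $\chi$ takes values in $[0,1]$, go back to Giga, Goto and Ishii \cite{ggi92} and to Soravia and
Souganidis \cite{ss96}. Uniqueness for $\alpha>0$ was proved in \cite{bclm09}. A travelling pulse, however, has an advancing
and a receding side, so $\alpha(v)$ takes both signs.

\begin{Theorem}\label{fn}
Let $\alpha,g^+,g^-$ and $v_0$ be bounded and Lipschitz continuous. Let $A$ be compact, with $[\partial A]_{N-1}<\infty$.
Then there are a set $E\subset Q$ and a bounded continuous function $v$ such that $\chi=\car_E$ and $v$ solve \eqref{fhn}.
The first equation and its initial condition hold as in Theorem~\ref{exist}{\rm (i)}, and the second one holds in the sense of
Duhamel's formula. The conclusions of Theorems~\ref{main} and \ref{law} hold for $\Gamma=\partial E$ and $c=\alpha(v)$.
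\end{Theorem}

\begin{proof}[Proof of Theorem \ref{fn}]
For any measurable $\chi$ with values in $[0,1]$, the second equation has a unique bounded solution, which depends only on the past of
$\chi$. Its right-hand side is bounded. By the usual heat kernel estimates (see \cite[Section 4.1]{bclm09}), $v$ is bounded, Lipschitz
in $x$ and $1/2$-H\"older in $t$, uniformly in $\chi$. So $\alpha(v)$ satisfies {\bf (H1)} and {\bf (H2)} with fixed constants.

We repeat the proof of Theorem~\ref{exist} with $u_0=-\dist(\cdot,A)$ and $c_n=\alpha(v_n)$, where $v_n$ is associated with
$\chi_n(x,t-1/n)$. Along a subsequence, $v_n\to v$ locally uniformly and $\chi_n(x,t-1/n)\to\car_{\Omega^+}$ almost everywhere.
We pass to the limit in Duhamel's formula by dominated convergence.
\end{proof}

\end{document}
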